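# A short proof of Tauvel's height formula for quantum nilpotent algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodearl, Launois and Lenagan proved that $\operatorname{ht}P+\operatorname{GK}(R/P)=\operatorname{GK}(R)$ for every prime ideal $P$ of a quantum nilpotent algebra $R$. We give a short, elementary proof of the full theorem. A growth estimate valid in any finitely generated $\mathbb Z^d$-graded algebra reduces the problem to graded primes, and these are handled by induction on the number of variables.

## 1. Introduction

Let $K$ be a field. Put $R_0=K$ and
$$R_j=R_{j-1}[x_j;\sigma_j,\delta_j]\qquad(1\le j\le N),$$
where $\sigma_j$ is a $K$-algebra automorphism of $R_{j-1}$ and $\delta_j$ is a $K$-linear $\sigma_j$-derivation. Thus $x_ja=\sigma_j(a)x_j+\delta_j(a)$ for $a\in R_{j-1}$.

The algebra $R=R_N$ is a *quantum nilpotent algebra*, or *CGL extension* [LLR], if a torus $H=(K^*)^d$ acts rationally on it by $K$-algebra automorphisms so that:

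1. each $x_j$ is an $H$-eigenvector;
2. each $\delta_j$ is locally nilpotent;
3. for each $j$, some $h_j\in H$ acts on $R_{j-1}$ as $\sigma_j$ and satisfies $h_j\cdot x_j=q_jx_j$, where $q_j\in K^*$ is not a root of unity.

Write $\operatorname{ht}$ for height and $\operatorname{GK}$ for Gelfand–Kirillov dimension.

**Theorem** ([GLL, Theorem 7.1]). *For every prime ideal $P$ of a quantum nilpotent algebra $R=R_N$,*
$$\operatorname{ht}P+\operatorname{GK}(R/P)=\operatorname{GK}(R)=N.$$

### Previous proofs

The formula is named after Tauvel, who proved it for enveloping algebras of solvable Lie algebras [T]. Among quantum nilpotent algebras, it was established for quantum affine spaces by Goodearl and Lenagan [GLen], for quantum matrices by Cauchon [C2], and for quantum Schubert cells by Yakimov [Y]. I know of two approaches to the general theorem.

* Goodearl, Launois and Lenagan [GLL] treat $H$-invariant primes, then primitive ideals, then all primes. They use Cauchon's deleting derivations algorithm and prove a result on recolouring Cauchon diagrams. They also use two noncommutative transcendence degrees, the Goodearl–Letzter stratification, and catenarity and the height formula for quantum tori.
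* Goodearl and Launois [GLau] prove that $\operatorname{Spec}R$ has normal separation and that $R$ is Auslander-regular and Cohen–Macaulay. They then apply a homological theorem of [GLen], which rests on a method of Gabber. A variant uses the dualizing complexes of [YZ]. This approach also proves that $R$ is catenary, a further result that we do not reprove.

### What is new

The contribution is the proof. It uses no stratification, Cauchon diagrams, transcendence degrees, normal elements or homological algebra. The inequality $\operatorname{ht}P+\operatorname{GK}(R/P)\le\operatorname{GK}(R)$ is a textbook fact, and we obtain the reverse inequality in two steps.

* Replacing $P$ by the largest graded ideal inside it cannot increase $\operatorname{ht}P+\operatorname{GK}(R/P)$ (Lemma 2). This observation replaces Sections 6 and 7 of [GLL].
* Chains of graded primes lift from $R_{N-1}$ to $R_N$ (Proposition 4). Hence, if we count only chains of graded primes, each new variable adds at least one to the height or to the dimension.

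Section 6 records two by-products: an explicit formula for the height of a graded prime, and an extension of the theorem to tensor products.

Several ingredients are known, though we prove them here. Lemma 1(b) is in [HK]. The primeness assertion in Lemma 2 is classical, and the commutative model for that lemma is [BH, §1.5]. The map in Lemma 3 comes from inverting Cauchon's one-step deleting derivations isomorphism [C1, §2]. Contraction and extension of invariant primes were analysed by Goodearl and Letzter [GLet, §3], and their lifting along Cauchon's map is studied by Nowlin [N, §3]. Guédénon [Gu] deduces height formulas in crossed products from formulas for invariant primes of the coefficient ring.

## 2. Preliminaries

Ideals are two-sided, and *graded* means $\mathbb Z^d$-graded. On any graded algebra, $h=(t_1,\dots,t_d)\in H$ acts on the component of degree $\alpha$ by the scalar $t_1^{\alpha_1}\cdots t_d^{\alpha_d}$. Rational actions of $H$ are exactly those that arise from gradings in this way [BG, Chapter II.2]. (The field $K$ is infinite by condition 3.)

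So $R$ is graded, the $x_j$ are homogeneous, and each $R_j$ is a graded subalgebra. A *graded prime* is a prime ideal that is graded. Its *graded height* $\operatorname{ht}_{\rm gr}P$ is the supremum of the lengths $r$ of chains $P_0\subsetneq\dots\subsetneq P_r=P$ of graded primes. Clearly $\operatorname{ht}_{\rm gr}P\le\operatorname{ht}P$.

If an algebra $B$ is generated by a finite-dimensional subspace $V\ni1$, then
$$\operatorname{GK}(B)=\limsup_{n\to\infty}\frac{\log\dim V^n}{\log n}.$$
This does not depend on $V$ and does not increase on passing to a subalgebra. We use two further textbook facts.

**(F1)** An Ore extension $B[x;\sigma,\delta]$ of a noetherian ring, with $\sigma$ an automorphism, is noetherian. In a noetherian ring, every proper ideal $I$ contains a finite product of prime ideals, each of which contains $I$ [GW, Theorems 2.6 and 3.4].

**(F2)** If $P$ is a prime ideal of a noetherian algebra $B$, then $\operatorname{ht}P+\operatorname{GK}(B/P)\le\operatorname{GK}(B)$ [KL, Corollary 3.16].

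**Lemma 1.** *Let $B\neq0$ be an algebra generated by a finite-dimensional subspace $V\ni1$.*

(a) $\operatorname{GK}(B[t^{\pm1}])\le\operatorname{GK}(B)+1$.

(b) *For any Ore extension with $\sigma(V)=V$, we have $\operatorname{GK}(B[x;\sigma,\delta])=\operatorname{GK}(B)+1$.*

*Proof.* Part (a) follows from $(V+Kt+Kt^{-1})^n\subseteq\bigoplus_{|i|\le n}V^nt^i$.

For (b), put $W=V+Kx$ and choose $m\ge1$ with $\delta(V)\subseteq V^m$. The Leibniz rule gives $\delta(V^n)\subseteq V^{n+m}$, so $W^n\subseteq\bigoplus_{i=0}^nV^{mn}x^i$ by induction on $n$. Also $\bigoplus_{i=0}^nV^nx^i\subseteq W^{2n}$. Comparing dimensions gives (b). ∎

## 3. Reduction to graded primes

For an ideal $P$ of a graded algebra, let $P^*$ be the set of elements whose homogeneous components all lie in $P$. It is the largest graded ideal contained in $P$.

**Lemma 2.** *Let $P$ be a prime ideal of a finitely generated graded algebra $B$. Then $P^*$ is prime, and*
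$$\operatorname{ht}P+\operatorname{GK}(B/P)\ \ge\ \operatorname{ht}P^*+\operatorname{GK}(B/P^*).$$

*Proof.* First let $d=1$. Given $u,v\notin P^*$, let $u_m$ and $v_n$ be their highest components not in $P$. Since $P$ is prime, $u_mcv_n\notin P$ for some $c\in B$, and we may take $c$ homogeneous. The component of $ucv$ in degree $m+\deg c+n$ is congruent to $u_mcv_n$ modulo $P$. Hence $ucv\notin P^*$, and $P^*$ is prime.

The ideal $P^*$ is the kernel of the algebra homomorphism
$$B\longrightarrow(B/P)[t^{\pm1}],\qquad \sum_n b_n\longmapsto\sum_n(b_n+P)\,t^n,$$
where $b_n$ has degree $n$. So $\operatorname{GK}(B/P^*)\le\operatorname{GK}(B/P)+1$ by Lemma 1(a). If $P\ne P^*$, then $\operatorname{ht}P\ge\operatorname{ht}P^*+1$ and the inequality follows. If $P=P^*$, there is nothing to prove.

For general $d$, each coordinate of $\mathbb Z^d$ gives a $\mathbb Z$-grading of $B$. Starting from $P$, apply the case $d=1$ to these gradings in turn. After $i$ steps we have the ideal of elements whose components, for the grading by the first $i$ coordinates, all lie in $P$. After $d$ steps we have $P^*$. ∎

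## 4. Lifting chains of graded primes

In this section, $R=A[x;\sigma,\delta]$ is any graded algebra such that:

* $A$ is a noetherian graded subalgebra, $x$ is homogeneous, and $\delta$ is locally nilpotent;
* some $h\in H$ acts on $A$ as $\sigma$ and satisfies $h\cdot x=qx$, where $q$ is not a root of unity.

Each step $R_{j-1}\subset R_j$ of a quantum nilpotent algebra has this form. The map $\sigma$ is a nonzero scalar on each homogeneous component, so $\sigma(J)=J$ for every graded ideal $J$ of $A$. The identity
$$\delta(a)=xa-\sigma(a)x\tag{1}$$
shows that $\delta$ is homogeneous of degree $\deg x$. Applying $h$ to (1) gives $\sigma\delta=q\delta\sigma$.

A graded prime of $A$ need not be $\delta$-stable, and it may generate the unit ideal of $R$. We therefore lift it through the skew Laurent ring
$$S=A[y^{\pm1};\sigma],\qquad ya=\sigma(a)y,$$
graded by $\deg y=\deg x$. Put $D=\delta\sigma^{-1}$ and
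$$\rho_0=\mathrm{id}_A,\qquad \rho_n=\frac{D^n}{(q-1)(q^2-1)\cdots(q^n-1)}\quad(n\ge1).$$
Since $D^n$ is a scalar multiple of $\sigma^{-n}\delta^n$, the map $D$ is locally nilpotent.

**Lemma 3.** *There is a degree-preserving algebra homomorphism $\rho:R\to S$ with*
$$\rho(x)=y,\qquad\rho(a)=\sum_{n\ge0}\rho_n(a)\,y^{-n}\quad(a\in A).$$
*For each $a\in A$, we have $ay^m\in\rho(R)$ for all large $m$.*

*Proof.* The sums are finite, the formulas preserve degrees, and $\rho(1)=1$. We have
$$\sigma D=qD\sigma,\qquad D(ab)=D(a)\sigma^{-1}(b)+aD(b),\qquad D\rho_{n-1}=(q^n-1)\rho_n .$$
Fix $a,b\in A$ and put $T_{i,j}=\rho_i(a)\,\sigma^{-i}\rho_j(b)$. The equation $\rho(ab)=\rho(a)\rho(b)$ says that
$$\rho_n(ab)=\sum_{i+j=n}T_{i,j}\qquad\text{for all }n\geq 0.\tag{2}$$
This is clear for $n=0$. The three identities above give
$$D(T_{i,j})=(q^{i+1}-1)\,T_{i+1,j}+q^i(q^{j+1}-1)\,T_{i,j+1}.$$
Apply $D$ to case $n-1$ of (2). The left side becomes $(q^n-1)\rho_n(ab)$. On the right, each $T_{i,j}$ with $i+j=n$ receives the coefficient $(q^i-1)+q^i(q^j-1)=q^n-1$. This proves (2) by induction.

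Next, $\sigma\rho_n-\rho_n\sigma=(q^n-1)\rho_n\sigma=\rho_{n-1}\delta$ for $n\ge1$. Therefore
$$y\rho(a)-\rho(\sigma(a))\,y=\sum_{n\ge1}\rho_{n-1}(\delta(a))\,y^{1-n}=\rho(\delta(a)).$$
So $\rho$ respects the defining relations (1) and extends to $R$.

For the last assertion, use induction on the least $k$ with $D^k(a)=0$, the case $k=0$ being trivial. We have
$$ay^m=\rho(ax^m)-\sum_{n=1}^{k-1}\rho_n(a)\,y^{m-n},$$
and $D^{k-1}$ kills each $\rho_n(a)$ in the sum. ∎

**Proposition 4.** *Let $P$ be a graded prime of $R$, and put $I=P\cap A$. Then $I$ is a $\delta$-stable graded prime of $A$, $IR$ is a graded prime of $R$, and*
$$\operatorname{ht}_{\rm gr}(IR)\ge\operatorname{ht}_{\rm gr}I .$$

*Proof.* For a graded ideal $J$ of $A$, the set $JS=SJ=\bigoplus_nJy^n$ is a graded ideal of $S$. Hence
$$J^\sharp=\rho^{-1}(JS)$$
is a graded ideal of $R$, and it is proper if $J$ is. This operation preserves inclusions and has four further properties.

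**(a)** *$J^\sharp L^\sharp\subseteq(JL)^\sharp$.*

Indeed, $(JS)(LS)=JLS$.

**(b)** *If $J\subsetneq L$, then $J^\sharp\subsetneq L^\sharp$.*

Take $a\in L\setminus J$. By Lemma 3, $ay^m=\rho(f)$ for some $m$ and some $f\in R$. Then $f\in L^\sharp\setminus J^\sharp$.

**(c)** *If $\delta(J)\subseteq J$, then $J^\sharp=JR$.*

Each $\rho_n$ maps $J$ into $J$, so $JR\subseteq J^\sharp$. If $f=\sum a_ix^i\notin JR$, let $n$ be largest with $a_n\notin J$. The coefficient of $y^n$ in $\rho(f)$ is congruent to $a_n$ modulo $J$, so $f\notin J^\sharp$.

**(d)** *If $J$ is prime, then $J^\sharp$ is prime in $R$ and $J^\sharp\cap A$ is prime in $A$.*

Let $u,v\in R\setminus J^\sharp$. Modulo $JS$, the Laurent polynomials $\rho(u)$ and $\rho(v)$ have leading terms $ay^m$ and $by^n$ with $a,b\notin J$. Since $J$ is prime and $\sigma^m(b)\notin J$, there is $c\in A$ with
$$a\,\sigma^m(c)\,\sigma^m(b)\notin J.$$
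Modulo $J$, this element is the coefficient of $y^{m+n}$ in $\rho(ucv)$. Thus $ucv\notin J^\sharp$. Because $c$ lies in $A$, this proves both assertions.

Now consider $I$. It is a proper graded ideal, and it is $\delta$-stable by (1). So $I^\sharp=IR$ by (c). By (F1), there are primes $Q_1,\dots,Q_r\supseteq I$ of $A$ with $Q_1\cdots Q_r\subseteq I$. Replacing each $Q_i$ by $Q_i^*$, which still contains $I$, we may assume that they are graded. (The proof in Lemma 2 that $Q_i^*$ is prime does not use finite generation.) By (a),
$$Q_1^\sharp\cdots Q_r^\sharp\subseteq I^\sharp=IR\subseteq P,$$
so $Q_i^\sharp\subseteq P$ for some $i$. Intersecting $IR\subseteq Q_i^\sharp\subseteq P$ with $A$ gives $I=Q_i^\sharp\cap A$. Hence $I$ is prime by (d).

Finally, by (b) and (d), any chain $I_0\subsetneq\dots\subsetneq I_s=I$ of graded primes of $A$ gives a chain $I_0^\sharp\subsetneq\dots\subsetneq I_s^\sharp=IR$ of graded primes of $R$. ∎

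## 5. Proof of the theorem

Each $R_j$ is noetherian by (F1). The span of $1,x_1,\dots,x_{j-1}$ is $\sigma_j$-stable, so Lemma 1(b) gives $\operatorname{GK}(R)=N$. By (F2), it remains to show that $\operatorname{ht}P+\operatorname{GK}(R/P)\ge N$ for every prime $P$. By Lemma 2, it suffices to prove that
$$\operatorname{ht}_{\rm gr}P+\operatorname{GK}(R/P)\ge N\qquad\text{for every graded prime }P.\tag{3}$$

We use induction on $N$, the case $N=0$ being trivial. Write $R=A[x;\sigma,\delta]$ with $A=R_{N-1}$, and put $I=P\cap A$. By Proposition 4, $I$ and $IR$ are graded primes, and $\operatorname{ht}_{\rm gr}(IR)\ge\operatorname{ht}_{\rm gr}I$.

*Case 1: $P=IR$.* Then $R/P\cong(A/I)[x;\bar\sigma,\bar\delta]$, where the bars denote the induced maps. Using Lemma 1(b), we get
$$\operatorname{ht}_{\rm gr}P\ge\operatorname{ht}_{\rm gr}I,\qquad\operatorname{GK}(R/P)=\operatorname{GK}(A/I)+1 .$$

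*Case 2: $P\supsetneq IR$.* Chains ending at $IR$ can be extended by $P$, and $A/I$ embeds in $R/P$. So
$$\operatorname{ht}_{\rm gr}P\ge\operatorname{ht}_{\rm gr}I+1,\qquad\operatorname{GK}(R/P)\ge\operatorname{GK}(A/I).$$

In both cases, the induction hypothesis gives
$$\operatorname{ht}_{\rm gr}P+\operatorname{GK}(R/P)\ \ge\ \operatorname{ht}_{\rm gr}I+\operatorname{GK}(A/I)+1\ \ge\ N.$$
This proves (3) and the theorem. ∎

## 6. Two by-products

**Corollary 5.** *Let $P$ be a graded prime of a quantum nilpotent algebra $R=R_N$. Let $e$ be the number of $j\in\{1,\dots,N\}$ with $P\cap R_j\ne(P\cap R_{j-1})R_j$. Then*
$$\operatorname{ht}P=\operatorname{ht}_{\rm gr}P=e,\qquad\operatorname{GK}(R/P)=N-e.$$

*Proof.* In the induction, Case 2 occurs $e$ times and Case 1 occurs $N-e$ times. So $\operatorname{ht}P\ge\operatorname{ht}_{\rm gr}P\ge e$ and $\operatorname{GK}(R/P)\ge N-e$. By (F2), equality holds throughout. ∎

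In particular, this recovers the equality $\operatorname{ht}P=\operatorname{ht}_{\rm gr}P$ of [GLL, Corollary 5.5].

The proof never uses that $A$ is a domain, that graded primes are completely prime, or that there are finitely many of them. So the induction can start from an algebra other than $K$.

**Corollary 6.** *Let $C$ be a finitely generated noetherian $K$-algebra of finite GK dimension such that $\operatorname{ht}Q+\operatorname{GK}(C/Q)=\operatorname{GK}(C)$ for all primes $Q$. Then $C\otimes_KR$ satisfies the same formula for every quantum nilpotent algebra $R$.*

*Proof.* Place $C$ in degree $0$. Each extension
$$C\otimes R_j=(C\otimes R_{j-1})[x_j;\,\mathrm{id}\otimes\sigma_j,\,\mathrm{id}\otimes\delta_j]$$
satisfies the hypotheses of Section 4 and of Lemma 1(b). In particular, $\operatorname{GK}(C\otimes R)=\operatorname{GK}(C)+N$. Now repeat Section 5 with $\operatorname{GK}(C)+N$ on the right side of (3). The case $N=0$ is the hypothesis on $C$, because every ideal of $C$ is graded. ∎

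## References

[BG] K. A. Brown and K. R. Goodearl, *Lectures on Algebraic Quantum Groups*, Birkhäuser, 2002.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised ed., Cambridge Univ. Press, 1998.

[C1] G. Cauchon, Effacement des dérivations et spectres premiers des algèbres quantiques, *J. Algebra* 260 (2003), 476–518.

[C2] G. Cauchon, Spectre premier de $O_q(M_n(k))$: image canonique et séparation normale, *J. Algebra* 260 (2003), 519–569.

[GLau] K. R. Goodearl and S. Launois, Catenarity in quantum nilpotent algebras, *Proc. Amer. Math. Soc. Ser. B* 7 (2020); arXiv:2008.01423.

[GLL] K. R. Goodearl, S. Launois and T. H. Lenagan, Tauvel's height formula for quantum nilpotent algebras, *Comm. Algebra* 47 (2019), 4194–4209; arXiv:1805.06590.

[GLen] K. R. Goodearl and T. H. Lenagan, Catenarity in quantum algebras, *J. Pure Appl. Algebra* 111 (1996), 123–142.

[GLet] K. R. Goodearl and E. S. Letzter, The Dixmier–Moeglin equivalence in quantum coordinate rings and quantized Weyl algebras, *Trans. Amer. Math. Soc.* 352 (2000), 1381–1403.

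[GW] K. R. Goodearl and R. B. Warfield, Jr., *An Introduction to Noncommutative Noetherian Rings*, 2nd ed., Cambridge Univ. Press, 2004.

[Gu] T. Guédénon, Gelfand–Kirillov dimension in some crossed products, *Beiträge Algebra Geom.* 43 (2002), 351–363; Tauvel's height formula in iterated differential operator rings, *ibid.* 45 (2004), 1–12.

[HK] C. Huh and C. O. Kim, Gelfand–Kirillov dimension of skew polynomial rings of automorphism type, *Comm. Algebra* 24 (1996), 2317–2323.

[KL] G. R. Krause and T. H. Lenagan, *Growth of Algebras and Gelfand–Kirillov Dimension*, revised ed., Amer. Math. Soc., 2000.

[LLR] S. Launois, T. H. Lenagan and L. Rigal, Quantum unique factorisation domains, *J. London Math. Soc.* (2) 74 (2006), 321–340.

[N] C. Nowlin, Poset structure of torus-invariant prime spectra of CGL extensions, arXiv:1203.2684.

[T] P. Tauvel, Sur les quotients premiers de l'algèbre enveloppante d'une algèbre de Lie résoluble, *Bull. Soc. Math. France* 106 (1978), 177–205.

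[Y] M. Yakimov, A proof of the Goodearl–Lenagan polynormality conjecture, arXiv:1109.3065.

[YZ] A. Yekutieli and J. J. Zhang, Rings with Auslander dualizing complexes, *J. Algebra* 213 (1999), 1–51.
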